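\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{An Upper Bound on the Smallest Dimension of a Lattice Which Is Not $s$-Integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi(s)$ be the smallest dimension of an integral lattice $L$
such that $\sqrt{s}L$ cannot be embedded in any $\ZZ^N$.
For even $s$, the upper bound $\phi(s)\le(2\pi e+o(1))s$ was given by
Conway and Sloane in 1989.
In this paper, we halve this bound by showing that almost all
$n$-dimensional even unimodular lattices need at least $(2-o(1))n$
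coordinates for every $s\le n$.
\end{abstract}

\section{Introduction}
\label{Sec:1}
Many integral lattices are best described by integer coordinates
with a common scaling factor.
For example, a lattice obtained from a self-dual code of length $n$
over $\ZZ/s\ZZ$ by Construction~A is contained in
$\frac{1}{\sqrt{s}}\ZZ^n$.
Conway and Sloane~\cite{CS89} asked which scaling factors suffice
in a given dimension when any number of coordinates is allowed.

All lattices in this paper are positive definite, except for their
localizations.
Let $s$ be a positive integer.
A {\em representation} of an integral lattice $L$ of {\em scale} $s$ and
{\em length} $N$ is an isometric embedding of $\sqrt{s}L$ in $\ZZ^N$.
Equivalently, it is an expression of $s$ times the quadratic form of
$L$ as a sum of $N$ squares of integral linear forms.
The lattice $L$ is {\em $s$-integrable} if it has a representation of
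scale $s$.
The smallest dimension of an integral lattice which is not
$s$-integrable is denoted by $\phi(s)$.

It is known that $\phi(1)=6$, $\phi(2)=12$ and $\phi(3)=14$, and the
value of $\phi(s)$ has not been determined for any $s\ge4$
(see \cite{CS89,YY}).
It was shown in~\cite{CS89} that $\phi(s)\to\infty$ as $s\to\infty$, and that
\[
\phi(s)\le
\begin{cases}
4s+2 & \text{if $s$ is odd,}\\
(2\pi e+o(1))s & \text{if $s$ is even.}
\end{cases}
\]
Lower bounds were studied further by Beli, Chan, Icaza and
Liu~\cite[Section~6]{BCIL}.
As far as we know, the upper bounds have not been improved.
We replace the constant $2\pi e=17.07\ldots$ by $\pi e=8.53\ldots$.

\begin{thm}\label{thm:main}
As $s\to\infty$,
\[
\phi(s)\le \pi e s\Bigl(1+O\Bigl(\frac{1}{\sqrt{\log s}}\Bigr)\Bigr).
\]
\end{thm}

The bound is new for even $s$; for odd $s$, the bound $4s+2$ remains
better.
We do not determine the order of growth of $\phi(s)$.

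The constant $2\pi e$ comes from the existence of $n$-dimensional
unimodular lattices with minimum norm about $n/(2\pi e)$, together with
the trivial bound $N\ge n$ for the length.
Our main task is to show that the length is usually almost twice as large.
For $n\equiv0\pmod 8$, let $\cL_n$ be a set of representatives of the
isomorphism classes of $n$-dimensional even unimodular lattices, and let
\[
M_n=\sum_{L\in\cL_n}\frac{1}{\#\Aut(L)}
\]
be its mass. Note that $M_n\le\#\cL_n$.

\begin{thm}\label{thm:length}
There is a constant $c>0$ such that the following holds for all
sufficiently large $n\equiv0\pmod 8$.
At most $e^{-n^2}M_n$ lattices in $\cL_n$ have a representation
of some scale $s\le n$ and some length
\[
N\le 2n-\frac{cn}{\sqrt{\log n}}.
\]
\end{thm}

Theorem~\ref{thm:length} is proved by counting.
We regard a representation of length $2n-m$ as one of length $2n$
with $m$ zero coordinates, and pass to its orthogonal complement.
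The complement gives a unimodular lattice containing $m$ mutually
orthogonal short vectors, and such lattices are rare by Siegel's formula.
The difficulty is that the complement does not determine $L$.
In Section~\ref{Sec:Over}, we show that almost all of the missing
information can be recorded in the choice of an overlattice of the
complement.

All constants implied by the symbol $O$ are absolute, and $\log$
denotes the natural logarithm.

\section{Preliminaries}
\label{Sec:Pre}

For a lattice $L$, we write $L^*$ for the dual lattice in the real span
$\RR L$, and $\det L$ for the determinant of a Gram matrix.
We call $(x,x)$ the {\em norm} of $x$.
Thus $L$ is {\em integral} if $L\subset L^*$, in which case
$\det L=\#(L^*/L)$, and {\em unimodular} if $L=L^*$.
An {\em overlattice} of $L$ is a lattice containing $L$ with finite index.
Every integral overlattice of $L$ is contained in $L^*$.

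The following identity is part of the description of representations by
eutactic stars in~\cite{CS89}.

\begin{lem}\label{Lem:trace}
Let $L$ be an $n$-dimensional unimodular lattice with minimum norm $\mu$.
If $L$ is $s$-integrable, then it has a representation of scale $s$
and length at most $sn/\mu$.
\end{lem}
\begin{proof}
Take a representation of scale $s$ and delete the coordinates which
vanish identically.
The remaining coordinates have the form $x\mapsto(x,v_i)$
$(i=1,\ldots,N)$ with $0\ne v_i\in L^*=L$, and
$\sum_i(x,v_i)^2=s(x,x)$ for all $x\in\RR L$.
Summing over an orthonormal basis gives $sn=\sum_i(v_i,v_i)\ge N\mu$.
\end{proof}

\begin{lem}\label{Lem:embed}
Let $n\equiv0\pmod 8$, and let $K$ be an $n$-dimensional integral lattice.
Then $2K$ is isomorphic to a sublattice of some $V\in\cL_{n+8}$.
\end{lem}
\begin{proof}
Every $n$-dimensional integral lattice is a sublattice of an
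$(n+3)$-dimensional unimodular lattice
\cite{CS89} (see also \cite[Theorem~1.4]{YY}).
Adding $\ZZ^5$, we embed $K$ in an odd unimodular lattice $U$ of dimension
$n+8$.
Let $U_0$ be the even sublattice of $U$, and let $u$ be a characteristic
vector of $U$.
Since $(u,u)\equiv n+8\equiv0\pmod 8$, the lattice
$U_0\cup(U_0+u/2)$ is even unimodular.
It contains $2U$.
\end{proof}

\begin{lem}\label{Lem:sub}
An $n$-dimensional lattice has at most $v^n$ sublattices of index $v$.
\end{lem}
\begin{proof}
Write $v=p_1\cdots p_r$ as a product of primes.
Every sublattice of index $v$ is reached by a chain with successive indices
$p_1,\ldots,p_r$, and there are at most $p_i^n$ choices at the $i$-th step.
\end{proof}

\begin{lem}\label{Lem:tuples}
Let $V$ be an $n$-dimensional integral lattice.
The number of $r$-tuples $(x_1,\ldots,x_r)\in V^r$ with
$\sum_i(x_i,x_i)\le X$ is at most $e^{2X}(3\cdot2^n)^r$.
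\end{lem}
\begin{proof}
Using the bound of Delsarte, Goethals and Seidel for systems of lines,
Regev and Stephens-Davidowitz~\cite[Theorem~1.1]{RSD} showed that $V$ has
at most $2\binom{n+2t-2}{2t-1}\le2^{n+2t}$ vectors of norm $t\ge1$.
Hence
\[
\sum_{x\in V}e^{-2(x,x)}\le2^n\sum_{t\ge0}(4/e^2)^t\le3\cdot2^n.
\]
Each of the tuples contributes at least $e^{-2X}$ to the $r$-th power
of the left-hand side.
\end{proof}

Let $n=2k\equiv0\pmod 8$.
The mass is given in terms of the Bernoulli numbers by
\[
M_n=\frac{|B_k|}{2k}\prod_{j=1}^{k-1}\frac{|B_{2j}|}{4j}
\]
(see \cite[Chapter~16]{SPLAG}).
Since $1/42\le|B_{2j}|\le(2j)!$, we have
\begin{equation}\label{Eq:mass}
M_{n+8}\le e^{O(n\log n)}M_n.
\end{equation}

Let $T$ be a positive definite symmetric integral $m\times m$ matrix with
even diagonal.
We denote by $r(L,T)$ the number of $m$-tuples of vectors of $L$ with
Gram matrix $T$, and we set
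\[
a_n(T)=\frac{1}{M_n}\sum_{L\in\cL_n}\frac{r(L,T)}{\#\Aut(L)}.
\]
If $k>m+1$, then $a_n(T)$ is a Fourier coefficient of the Eisenstein series
of degree $m$ and weight $k$, by Siegel's theorem~\cite{Siegel}.
Explicitly (see \cite[\S18]{Maass}),
\begin{equation}\label{Eq:Siegel}
a_n(T)=2^m(\det T)^{k-\frac{m+1}{2}}
\prod_{j=0}^{m-1}\frac{\pi^{k-j/2}}{\Gamma(k-j/2)}
\sum_{S}\frac{e^{\pi i\tr(TS)}}{\nu(S)^k}.
\end{equation}
Here $S$ runs through the symmetric rational $m\times m$ matrices modulo
the symmetric integral ones, and $\nu(S)$ is the index in $\ZZ^m$ of
$D_S=\{x\in\ZZ^m\mid Sx\in\ZZ^m\}$.

\begin{lem}\label{Lem:Siegel}
If $k\ge2m+2$, then
\[
a_n(T)\le2^{m+1}(\det T)^{k-\frac{m+1}{2}}
\prod_{j=0}^{m-1}\frac{\pi^{k-j/2}}{\Gamma(k-j/2)}.
\]
\end{lem}
\begin{proof}
Suppose that $\nu(S)=v$.
By Lemma~\ref{Lem:sub}, there are at most $v^m$ possibilities for $D_S$.
Each of the $m$ rows of $S$ defines a homomorphism $\ZZ^m/D_S\to\QQ/\ZZ$,
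which determines that row modulo $\ZZ^m$, and there are $v$ such
homomorphisms.
Hence there are at most $v^{2m}$ classes $S$ with $\nu(S)=v$.
The sum in (\ref{Eq:Siegel}) is therefore bounded in absolute value by
$\sum_{v\ge1}v^{2m-k}\le\zeta(2)<2$.
\end{proof}

The next lemma is a form of the theorem of Conway and Thompson
(see \cite[Chapter~II]{MH}).
We include their argument, since we need many lattices rather than one.
Set
\[
\mu_n=\frac{n}{2\pi e}\,n^{-2/n}.
\]

\begin{lem}\label{Lem:CT}
Let $n\equiv0\pmod8$.
At least $M_n/2$ lattices in $\cL_n$ have minimum norm greater than $\mu_n$.
\end{lem}
\begin{proof}
We use Lemma~\ref{Lem:Siegel} with $m=1$ and the inequality
$\Gamma(x)\ge(x/e)^x/x$.
The weighted average number of nonzero vectors of norm at most $\mu_n$ is
\[
\sum_{2\le2t\le\mu_n}a_n(2t)
\le\frac{\mu_n}{2}\cdot\frac{4\pi^k\mu_n^{k-1}}{\Gamma(k)}
\le n\Bigl(\frac{2\pi e\mu_n}{n}\Bigr)^{n/2}=1.
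\]
These vectors occur in pairs $\pm x$.
Thus the lattices containing one have total mass at most $M_n/2$.
The others have total mass at least $M_n/2$, and each has mass at most $1$.
\end{proof}

\begin{lem}\label{Lem:orth}
Let $n\equiv0\pmod8$, $1\le m\le n/4$ and $1\le s\le n$.
The number of lattices in $\cL_{n+8}$ containing $m$ mutually orthogonal
vectors of norm $4s$ is at most
\[
e^{O(n^2)}n^{-m^2/4}M_n.
\]
\end{lem}
\begin{proof}
We apply Lemma~\ref{Lem:Siegel} in dimension $n+8$, with $k=n/2+4$ and
$T=4sI_m$.
For $0\le j\le m-1$, the number $x=k-j/2$ lies between $n/4$ and $n$, so
$\pi^x/\Gamma(x)\le e^{O(n)}n^{-x}$.
Since $\det T\le(4n)^m$ and
\[
m\Bigl(k-\frac{m+1}{2}\Bigr)-\sum_{j=0}^{m-1}\Bigl(k-\frac j2\Bigr)
=-\frac{m^2+3m}{4},
\]
we obtain $a_{n+8}(T)\le e^{O(n^2)}n^{-m^2/4}$.

By Minkowski's lemma, reduction modulo $3$ is injective on every finite
group of integral matrices.
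Hence $\#\Aut(V)\le3^{(n+8)^2}$ for $V\in\cL_{n+8}$.
The number of $V$ with $r(V,T)\ge1$ is therefore at most
$3^{(n+8)^2}M_{n+8}\,a_{n+8}(T)$, and the result follows from
(\ref{Eq:mass}).
\end{proof}

\section{Unimodular overlattices}
\label{Sec:Over}
In this section, we compare the overlattices of two integral lattices whose
discriminant groups are isomorphic as abstract groups.
No relation between the discriminant forms is assumed.

For a prime $p$, we write $R_p=R\otimes\ZZ_p$.
For an integral $\ZZ_p$-lattice $X$, we set $d(X)=\#(X^*/X)$.
The {\em hyperbolic plane} is the $\ZZ_p$-lattice with Gram matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
For every $p$, including $p=2$, a unimodular $\ZZ_p$-lattice of rank at
least $5$ has the hyperbolic plane as an orthogonal summand
\cite[92:1 and 93:18]{OM}.

\begin{prop}\label{Prop:transfer}
Let $R$ and $Q$ be $n$-dimensional integral lattices such that
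$R^*/R$ and $Q^*/Q$ are isomorphic groups of exponent dividing $s$.
Set $\lambda=\log_2s$.
Then the number of unimodular overlattices of $R$ is at most
$s^{8\lambda n}$ times the number of integral overlattices $K$ of $Q$ with
$\det K\le s^{16\lambda}$.
\end{prop}
\begin{proof}
If $p\nmid s$, then $R_p$ and $Q_p$ are unimodular and have no proper
integral overlattices.
Suppose that $p^a$ exactly divides $s$, where $a\ge1$.

The Jordan components of $R_p$ and $Q_p$ have scales
$1,p,\ldots,p^a$.
Their ranks are determined by $n$ and the discriminant group, so they
are the same for the two lattices.
For each scale, we split off the same number of scaled hyperbolic planes
from the two components, until the rank of what remains is at most $4$.
This gives orthogonal decompositions
\[
R_p=H\oplus E,\qquad Q_p\cong H\oplus F,
\]
where $E$ and $F$ have the same rank $t\le4(a+1)\le8a$.
We identify $Q_p$ with $H\oplus F$.
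The groups $E^*/E$ and $F^*/F$ have exponent dividing $p^a$, so
\[
d(E),\ d(F)\le p^{8a^2}.
\]

Let $X$ be a unimodular overlattice of $R_p$, and set $Y=X\cap\QQ_pH$.
Then $Y$ is an integral overlattice of $H$.
Since $H\oplus E\subset X\subset H^*\oplus E^*$, projection to the second
summand gives a homomorphism $X\to E^*/E$ with kernel $Y\oplus E$.
Thus $X/(Y\oplus E)$ is isomorphic to a subgroup of $E^*/E$.

In particular, $X/(Y\oplus E)$ is generated by $t$ elements.
Hence $X$ is determined by $Y$ and $t$ elements of $R_p^*/R_p$.
As this group has order at most $p^{an}$, at most $p^{8a^2n}$ lattices $X$
give the same $Y$.
Moreover,
\[
d(Y)d(E)=[X:Y\oplus E]^2\le d(E)^2,
\]
so $d(Y)\le d(E)$.
Therefore $X\mapsto Y\oplus F$ maps the unimodular overlattices of $R_p$
to integral overlattices of $Q_p$ with $d(Y\oplus F)\le p^{16a^2}$,
and its fibers have at most $p^{8a^2n}$ elements.

An integral overlattice of $R$ or $Q$ is determined by its localizations
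at the primes dividing $s$, and these can be prescribed independently.
Since $a\le\lambda$ for each such prime, we have
$\prod_{p\mid s}p^{a^2}\le s^{\lambda}$.
Taking the product of the local maps completes the proof.
\end{proof}

\section{Representations of length less than $2n$}
\label{Sec:Rep}
In this section, we prove Theorem~\ref{thm:length}.
Fix integers $n$, $m$ and $s$ with
\begin{equation}\label{Eq:range}
n\equiv0\pmod8,\qquad 1\le m\le n/4,\qquad 1\le s\le n.
\end{equation}
Let $e_1,\ldots,e_{2n}$ be the standard basis of $\ZZ^{2n}$, and regard
$\ZZ^{2n-m}$ as the sublattice generated by $e_1,\ldots,e_{2n-m}$.
Let $\cW$ be the set of the real spans $W=\RR L$ of the $n$-dimensional
unimodular lattices $L\subset\RR^{2n}$ with $\sqrt{s}L\subset\ZZ^{2n-m}$.

For $W\in\cW$, we define
\[
A=W\cap\ZZ^{2n},\quad B=W^\perp\cap\ZZ^{2n},\quad
R_W=\sqrt{s}A^*,\quad Q_W=\sqrt{s}B^*.
\]
All four lattices have dimension $n$.
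Let $P$ be the orthogonal projection onto $W^\perp$, and set
\[
w_i=\sqrt{s}\,P(e_i)\quad(i=1,\ldots,2n).
\]
These vectors form the eutactic star complementary to that of the
representation; in frame theory, this classical construction is known
as the Naimark complement.

\begin{lem}\label{Lem:comp}
For $W\in\cW$, the following statements hold.
\begin{itemize}
\item[\rm(i)]
Every unimodular lattice $L$ with $\RR L=W$ and
$\sqrt{s}L\subset\ZZ^{2n}$ is an overlattice of $R_W$.
\item[\rm(ii)]
The lattices $R_W$ and $Q_W$ are integral, and their discriminant groups are
isomorphic and have exponent dividing $s$.
\item[\rm(iii)]
The vectors $w_1,\ldots,w_{2n}$ generate $Q_W$, their Gram matrix determines
$W$, and $\sum_i(w_i,w_i)=sn$.
The last $m$ of them are mutually orthogonal and have norm $s$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Taking duals in $\sqrt{s}L\subset A$, we have
$A^*\subset\frac{1}{\sqrt{s}}L$.
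That is, $R_W\subset L$.

(ii) By the definition of $\cW$, a lattice $L$ as in (i) exists.
Hence $sA^*\subset\sqrt{s}L\subset A$.
Since $A$ and $B$ are primitive sublattices of the unimodular lattice
$\ZZ^{2n}$, the orthogonal projections of $\ZZ^{2n}$ onto $W$ and $W^\perp$
are $A^*$ and $B^*$, respectively, and
\[
A^*/A\cong\ZZ^{2n}/(A\oplus B)\cong B^*/B.
\]
Write this group as $\bigoplus_{i=1}^n\ZZ/d_i\ZZ$, where
$d_1\mid d_2\mid\cdots\mid d_n\mid s$.
In particular, $sB^*\subset B$.
Since $R_W^*=\frac{1}{\sqrt{s}}A$ and $Q_W^*=\frac{1}{\sqrt{s}}B$,
both $R_W$ and $Q_W$ are integral.
There is a basis $a_1,\ldots,a_n$ of $A^*$ such that
$d_1a_1,\ldots,d_na_n$ is a basis of $A$, and similarly for $B$.
Thus
\[
R_W^*/R_W\cong A/sA^*\cong\bigoplus_{i=1}^n\ZZ/(s/d_i)\ZZ
\cong B/sB^*\cong Q_W^*/Q_W.
\]

(iii) The vectors $w_i$ generate $Q_W$ because $P(\ZZ^{2n})=B^*$.
Since $(w_i,w_j)=s(P(e_i),e_j)$, their Gram matrix is the matrix of $sP$.
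It determines $W$ and has trace $sn$.
If $i>2n-m$, then $e_i\in W^\perp$, so $w_i=\sqrt{s}\,e_i$.
\end{proof}

\begin{prop}\label{Prop:count}
Under the assumption {\rm(\ref{Eq:range})}, the number of isomorphism classes
of $n$-dimensional unimodular lattices having a representation of scale $s$
and length at most $2n-m$ is at most
\[
e^{O(n^2)}n^{-m^2/4}M_n.
\]
\end{prop}
\begin{proof}
After adding zero coordinates, each such class contains a lattice $L$
with $\sqrt{s}L\subset\ZZ^{2n-m}$.
By Lemma~\ref{Lem:comp}~(i), $L$ is a unimodular overlattice of $R_W$ for
some $W\in\cW$.
Set $\lambda=\log_2s$.
By Lemma~\ref{Lem:comp}~(ii) and Proposition~\ref{Prop:transfer},
the number of classes is at most $s^{8\lambda n}$ times the number of pairs
$(W,K)$, where $W\in\cW$ and $K$ is an integral overlattice of $Q_W$ with
$\det K\le s^{16\lambda}$.
Since $s\le n$, we have $s^{8\lambda}=e^{O(n)}$ and
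$s^{8\lambda n}=e^{O(n^2)}$.
It remains to count the pairs.

For each pair $(W,K)$, we use Lemma~\ref{Lem:embed} to choose
$V\in\cL_{n+8}$ and a linear isometric embedding
$\iota:W^\perp\to\RR V$ with $\iota(2K)\subset V$.
We associate to the pair the data
\[
V,\qquad x_i=\iota(2w_i)\ \ (i=1,\ldots,2n),\qquad K'=\iota(2K).
\]
These data determine the pair.
Indeed, the Gram matrix of the $x_i$ determines $W$ by
Lemma~\ref{Lem:comp}~(iii), and hence the $w_i$.
Since the $w_i$ span $W^\perp$, the map $\iota$ is then determined,
and $K=\frac12\iota^{-1}(K')$.

We count the possible data in three steps.
First, the last $m$ vectors $x_i$ are mutually orthogonal and have norm $4s$.
By Lemma~\ref{Lem:orth}, there are at most $e^{O(n^2)}n^{-m^2/4}M_n$
possibilities for $V$.

Next, $\sum_i(x_i,x_i)=4sn\le4n^2$.
By Lemma~\ref{Lem:tuples}, for each $V$ there are at most
\[
e^{8n^2}(3\cdot2^{n+8})^{2n}=e^{O(n^2)}
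\]
possibilities for $(x_1,\ldots,x_{2n})$.

Finally, let $V'$ be the intersection of $V$ with the real span of the $x_i$.
This is an $n$-dimensional integral lattice containing $K'$, and
\[
[V':K']^2=\frac{\det K'}{\det V'}\le4^n\det K\le4^ns^{16\lambda}.
\]
Thus $K'$ has index at most $I=2^ns^{8\lambda}=e^{O(n)}$ in $V'$.
By Lemma~\ref{Lem:sub}, there are at most $I^{n+1}=e^{O(n^2)}$
possibilities for $K'$.
The product of the three bounds has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Choose $C>0$ such that the bound in Proposition~\ref{Prop:count} is at most
$e^{Cn^2}n^{-m^2/4}M_n$.
Set $c=2\sqrt{C+2}$ and $m=\lceil cn/\sqrt{\log n}\,\rceil$.
Then $m\le n/4$ for sufficiently large $n$, and
$n^{-m^2/4}\le e^{-(C+2)n^2}$.
Every integer $N\le2n-cn/\sqrt{\log n}$ satisfies $N\le2n-m$.
Summing over $s=1,\ldots,n$, we see that the number of lattices in question
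is at most $ne^{-2n^2}M_n\le e^{-n^2}M_n$.
\end{proof}

\section{Lattices which are not $s$-integrable}
\label{Sec:Non}
In this section, we deduce Theorem~\ref{thm:main}.
Let $c$ be the constant in Theorem~\ref{thm:length}, and set
\[
\sigma_n=\Bigl(2-\frac{c}{\sqrt{\log n}}\Bigr)\mu_n
=\frac{n}{\pi e}\Bigl(1-\frac{c}{2\sqrt{\log n}}\Bigr)n^{-2/n}.
\]

\begin{prop}\label{Prop:non}
For every sufficiently large $n\equiv0\pmod8$, there is an $n$-dimensional
even unimodular lattice which is not $s$-integrable for any $s\le\sigma_n$.
\end{prop}
\begin{proof}
Since $e^{-n^2}<1/2$, Lemma~\ref{Lem:CT} and Theorem~\ref{thm:length}
give a lattice $L\in\cL_n$ with minimum norm greater than $\mu_n$
which has no representation of scale at most $n$ and length at most
$2n-cn/\sqrt{\log n}$.
Suppose that $L$ is $s$-integrable for some $s\le\sigma_n$.
Then $s\le n$, and by Lemma~\ref{Lem:trace}, $L$ has a representation of
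scale $s$ and length at most
\[
\frac{\sigma_nn}{\mu_n}=2n-\frac{cn}{\sqrt{\log n}}.
\]
This contradicts the choice of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be the smallest multiple of $8$ with
\[
n\ge\pi es\Bigl(1+\frac{c}{\sqrt{\log s}}\Bigr).
\]
Then $n\ge s$ and $n^{-2/n}=1-O((\log s)/s)$.
For sufficiently large $s$, we therefore have
\[
\sigma_n\ge s\Bigl(1+\frac{c}{\sqrt{\log s}}\Bigr)
\Bigl(1-\frac{c}{2\sqrt{\log s}}\Bigr)n^{-2/n}\ge s.
\]
By Proposition~\ref{Prop:non},
\[
\phi(s)\le n\le\pi es\Bigl(1+\frac{c}{\sqrt{\log s}}\Bigr)+8.
\qedhere
\]
\end{proof}

We remark that Theorem~\ref{thm:length} cannot hold without exceptions,
since a lattice obtained from a self-dual code by Construction~A has a
representation of length $n$.
The saving $n^{-m^2/4}$ in Proposition~\ref{Prop:count} comes from the $m$
zero coordinates, so our argument gives no information on representations of
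length at least $2n$.
In particular, it leaves open whether $\phi(s)=o(s)$.

\end{document}
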